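\documentclass[10pt, reqno]{amsart}
\usepackage{fullpage, amsmath, amsthm, amssymb, hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{chunk}[equation]{}

\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\msf{T}}
\newcommand{\Tc}{\msf{T}^{\mathrm{c}}}
\newcommand{\D}{\msf{D}}
\newcommand{\sL}{\msf{L}}
\newcommand{\y}{\msf{y}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\thick}{\msf{thick}}
\newcommand{\modT}{\msf{mod}(\Tc)}
\newcommand{\shspec}{\msf{Spc}^{\msf{h}}_{\Sigma}(\Tc)}
\newcommand{\sspec}{\msf{Spc}_{\Sigma}(\Tc)}

\title{Radical thick subcategories via orthogonals}
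\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bird, Williamson and Zvonareva proved that all thick subcategories of compact objects are intersections of shift-primes in three settings: derived categories of tame hereditary algebras, triangulated categories of finite type, and monogenic tensor-triangulated categories. We give a short proof of this theorem. In the tame hereditary case, a formal identity reduces the problem to thick subcategories with zero orthogonal, and for a connected algebra there are at most two of these. The proof needs no classification of thick subcategories, no infinite dimensional modules and no purity. We also recover the comparison with the Balmer spectrum, and correct one implication in their criterion involving rank functions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

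Classifications of thick subcategories, beginning with that of Hopkins--Smith \cite{HS}, often express each thick subcategory as an intersection of prime ones. For tensor-triangulated categories the primes form the Balmer spectrum \cite{Bal05}, and in the rigid case they all come from maximal Serre $\otimes$-ideals of a functor category \cite{Bal20}.

Bird, Williamson and Zvonareva \cite{BWZ} carried the latter description over to an arbitrary compactly generated triangulated category $\T$. Their \emph{shift-primes} are the thick subcategories of $\Tc$ obtained from maximal $\Sigma$-invariant Serre subcategories of $\modT$, and an intersection of shift-primes is called \emph{radical}. The shift-spectrum parametrises exactly the radical thick subcategories, so one wants to know when there are no others. The purpose of this article is to simplify the proof of their main result on this question.

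\begin{thm*}[\ref{thm:tame}, \ref{thm:finite} and \ref{thm:tensor}]
All thick subcategories of $\Tc$ are radical whenever $\T$ is one of the following:
\begin{enumerate}
\item the derived category $\D(\Lambda)$ of a finite dimensional tame hereditary algebra over an algebraically closed field;
\item a compactly generated triangulated category with $\Tc$ locally finite;
\item a rigidly-compactly generated tensor-triangulated category whose unit is a generator.
\end{enumerate}
\end{thm*}

Most of the work lies in (1). The proof in \cite[\S6.3]{BWZ} starts from the classification of wide subcategories due to Dichev \cite{Dichev} and K\"ohler \cite{Koehler}, and realises each entry of the list as an orthogonal. It uses a theorem of Hubery--Krause \cite{HK} on exceptional sequences and homological epimorphisms, a computation in a tube for each non-crossing collection of arcs, results of Reiten--Ringel \cite{RR} on the generic module, and the decomposition theory of rank functions \cite{CGMZ}.

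We start instead from the identity
\[
\sL=\thick(\sL\cup\sL^{\perp})\cap{}^{\perp}(\sL^{\perp}),
\]
which holds for any thick subcategory of any triangulated category. Over a finite dimensional algebra the second term is radical, by counting composition factors. The first term always has zero right orthogonal. For a connected tame hereditary algebra, textbook facts show that the only proper thick subcategory which can have zero orthogonal is the one generated by the regular modules. Zorn's lemma then forces it to be a shift-prime.

The other two cases also become shorter. The same count of composition factors gives (2) at once, replacing the Ziegler spectrum and the adjoint functors used in \cite[\S5]{BWZ}. For (3) we apply Zorn's lemma to one explicit Serre subcategory. This avoids the Balmer spectrum, the homological spectrum and the pure injective objects of \cite{BKS}, and it also yields the comparison theorem of \cite[\S4.2]{BWZ}.

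\begin{thm*}[\ref{thm:balmer}]
In case \textup{(3)}, the Balmer spectrum is a subspace of the shift-spectrum, and each homological prime is the largest $\otimes$-ideal inside some shift-homological prime.
\end{thm*}

Several ingredients have appeared before, and we reprove them here. Lemma \ref{lem:zorn} and the statement of Lemma \ref{lem:perp} are in \cite{BWZ}, and the two modules used in Lemma \ref{lem:regular} occur in their computation in a tube. The passage from complexes to modules in (\ref{ch:simples}) is due to Br\"uning \cite{Bruning}. Lemma \ref{lem:nonregular} is a form of the known fact that a wide subcategory with a non-regular object is generated by an exceptional sequence \cite{Dichev, IPT, Koehler}, and its proof is the usual one, compare \cite[Proposition 7.1]{Cheng}. The displayed identity is formal and may be folklore; Matsukawa \cite[Lemma 3.9]{Matsukawa} uses a similar vanishing argument for Matsui's primes. The use of the kernel of coevaluation in (3) is taken from Balmer \cite[Lemma 3.8]{Bal20}, who builds on \cite{BKS}. Our main contribution is the reduction to thick subcategories with zero orthogonal.

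The introduction of \cite{BWZ} contains two further theorems, concerning the Ziegler spectrum and rank functions. Neither is needed above, but we derive them briefly in Section \ref{sec:ziegler}, apart from one implication to which we give a counterexample.

\section{Background material}

Throughout, $\T$ is a compactly generated triangulated category and $\Tc$ is its subcategory of compact objects. We write $\Hom^{*}(A,B)=\bigoplus_{i\in\Z}\Hom(A,\Sigma^{i}B)$. Orthogonals are graded and are taken inside $\Tc$, so that for $\msf{X}\subseteq\Tc$ we have thick subcategories
\[
\msf{X}^{\perp}=\{Z\in\Tc:\Hom^{*}(\msf{X},Z)=0\}
\quad\text{and}\quad
{}^{\perp}\msf{X}=\{A\in\Tc:\Hom^{*}(A,\msf{X})=0\}.
\]

\subsection{Functor categories and shift-primes}

\begin{chunk}\label{ch:freyd}
We use the following standard facts, see \cite[Chapters 2, 5 and 9]{Neeman}. The category $\modT$ of finitely presented additive functors $(\Tc)^{\mathrm{op}}\to\msf{Ab}$ is abelian and inherits the shift $\Sigma$. Every homological functor on $\Tc$ extends along the Yoneda embedding $\y\colon\Tc\to\modT$ to an exact functor. The representable functors are projective and injective, and every object is a quotient of one.

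If $\sL\subseteq\Tc$ is thick, then the Verdier quotient $\Tc\to\Tc/\sL$ has kernel $\sL$, and it is bijective on $\Hom^{*}(A,Z)$ whenever $Z\in\sL^{\perp}$.
\end{chunk}

\begin{chunk}
Following \cite{BWZ}, a \emph{shift-homological prime} is a maximal proper $\Sigma$-invariant Serre subcategory $\mc{B}$ of $\modT$. Its preimage $\y^{-1}\mc{B}$ is a proper thick subcategory, called a \emph{shift-prime}. These are the points of spaces $\shspec$ and $\sspec$, whose basic closed sets are $\{\mc{B}:\y A\notin\mc{B}\}$ and $\{\msf{P}:A\notin\msf{P}\}$ for $A\in\Tc$. A thick subcategory is \emph{radical} if it is an intersection of shift-primes, where the empty intersection is $\Tc$.
\end{chunk}

\subsection{Dynkin and Euclidean quivers}

Let $k$ be an algebraically closed field and let $\Lambda=kQ$, where $Q$ is a Dynkin or Euclidean quiver without oriented cycles. All $\Lambda$-modules are finite dimensional. The facts in (\ref{ch:euler}) and (\ref{ch:tubes}) can be found in \cite[\S\S1, 4, 6--9]{CB}.

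\begin{chunk}\label{ch:euler}
The Euler form $\langle M,N\rangle=\dim\Hom(M,N)-\dim\Ext^{1}(M,N)$ is a bilinear function of the dimension vectors. The quadratic form $\langle x,x\rangle$ is positive definite if $Q$ is Dynkin. If $Q$ is Euclidean it is positive semidefinite, and it vanishes exactly on the multiples of a vector $\delta$. In that case an indecomposable module $M$ is \emph{regular} if and only if $\langle M,\delta\rangle=0$.
\end{chunk}

\begin{chunk}\label{ch:tubes}
Let $Q$ be Euclidean. The direct sums of regular indecomposables form an exact abelian subcategory, on which the Auslander--Reiten translate $\tau$ is an autoequivalence. Its simple objects are called \emph{quasi-simple}, and they are $\tau$-periodic. Its indecomposable objects are uniserial. For each quasi-simple $S$ and each $m\geq1$ there is a unique indecomposable $S[m]$ with socle $S$ and length $m$ in this subcategory, and its factors from the socle upwards are
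\[
S,\ \tau^{-1}S,\ \dots,\ \tau^{-(m-1)}S.
\]
The Auslander--Reiten formula says that $\Ext^{1}(M,Z)$ is $k$-dual to $\Hom(\tau^{-1}Z,M)$.
\end{chunk}

\begin{chunk}\label{ch:simples}
Each object of $\D(\Lambda)^{\mathrm{c}}=\D^{\mathrm{b}}(\msf{mod}(\Lambda))$ is the sum of its shifted homology modules. In particular, the cone of a module map $u$ is $\Sigma\ker u\oplus\operatorname{coker}u$. The modules in a thick subcategory $\sL$ therefore form an exact abelian subcategory, whose simple objects we call \emph{$\sL$-simple}. By induction on length they generate $\sL$. A non-zero map between two of them is invertible, so each is a \emph{brick}, that is, has endomorphism ring $k$. A brick $E$ is \emph{exceptional} if $\Ext^{1}(E,E)=0$.
\end{chunk}

\section{Criteria for radical thick subcategories}

In this section we construct shift-primes in two ways, by Zorn's lemma and from composition factors. This settles the locally finite case. We then give the reduction to subcategories with zero orthogonal.

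\subsection{Constructing shift-primes}

For a thick subcategory $\sL\subseteq\Tc$, let $\mc{S}(\sL)$ be the Serre subcategory generated by $\y\sL$. It is $\Sigma$-invariant.

\begin{lem}\label{lem:serre}
We have $\y^{-1}\mc{S}(\sL)=\sL$.
\end{lem}
\begin{proof}
The exact extension of $\Tc\to\Tc/\sL\to\msf{mod}(\Tc/\sL)$ kills $\y\sL$, and hence $\mc{S}(\sL)$. Thus if $\y A\in\mc{S}(\sL)$, then $A$ vanishes in $\Tc/\sL$.
\end{proof}

\begin{lem}\label{lem:zorn}
Suppose that $\Tc=\thick(G)$ for some object $G$. Then each proper $\Sigma$-invariant Serre subcategory lies in a shift-homological prime, and each proper thick subcategory lies in a shift-prime.
\end{lem}
\begin{proof}
A $\Sigma$-invariant Serre subcategory containing $\y G$ contains all representables, and so is $\modT$. Properness is thus preserved by unions of chains, and Zorn's lemma gives the first claim. For a proper thick subcategory $\sL$, apply it to $\mc{S}(\sL)$, which is proper by Lemma \ref{lem:serre}.
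\end{proof}

\begin{lem}\label{lem:length}
Let $\mc{S}$ be a $\Sigma$-invariant Serre subcategory such that $\modT/\mc{S}$ is a length category. Then $\y^{-1}\mc{S}$ is radical.
\end{lem}
\begin{proof}
Suppose that $\y A\notin\mc{S}$, and pick a composition factor $s$ of $\y A$ in the quotient. Let $\mc{B}$ consist of the functors with no composition factor of the form $\Sigma^{i}s$ there. This is a $\Sigma$-invariant Serre subcategory containing $\mc{S}$ but not $\y A$. It is maximal, because the image of any strictly larger one contains every simple object of the quotient. So $\y^{-1}\mc{B}$ is a shift-prime containing $\y^{-1}\mc{S}$ but not $A$.
\end{proof}

One of the equivalent definitions of $\Tc$ being \emph{locally finite} is that $\modT$ is a length category, see \cite[\S2]{Kr12}.

\begin{thm}\label{thm:finite}
If $\Tc$ is locally finite, then all its thick subcategories are radical.
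\end{thm}
\begin{proof}
Serre quotients of length categories are length categories, so $\sL=\y^{-1}\mc{S}(\sL)$ is radical by Lemma \ref{lem:length}.
\end{proof}

\subsection{Reduction to zero orthogonals}

\begin{lem}\label{lem:identity}
Let $\sL\subseteq\Tc$ be thick and put $\msf{N}=\thick(\sL\cup\sL^{\perp})$. Then $\msf{N}^{\perp}=0$ and $\sL=\msf{N}\cap{}^{\perp}(\sL^{\perp})$.
\end{lem}
\begin{proof}
An object of $\msf{N}^{\perp}$ lies in $\sL^{\perp}\subseteq\msf{N}$, so it is orthogonal to itself and is zero. Clearly $\sL\subseteq\msf{N}\cap{}^{\perp}(\sL^{\perp})$. Conversely, let $A$ lie in this intersection. The functor $\Hom^{*}_{\Tc/\sL}(A,-)$ vanishes on $\sL$. It also vanishes on $\sL^{\perp}$, where it agrees with $\Hom^{*}_{\Tc}(A,-)$ by (\ref{ch:freyd}). It therefore vanishes on $\msf{N}$, and in particular on $A$. Hence $A$ is zero in $\Tc/\sL$, that is, $A\in\sL$.
\end{proof}

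We call $\Tc$ \emph{Ext-finite} if it is linear over a field $k$ and all the spaces $\Hom^{*}(A,B)$ are finite dimensional.

\begin{lem}\label{lem:perp}
If $\Tc$ is Ext-finite, then ${}^{\perp}\msf{X}$ is radical for every $\msf{X}\subseteq\Tc$.
\end{lem}
\begin{proof}
Intersections of radical subcategories are radical, so we may take $\msf{X}=\{Z\}$. The functor $F=\bigoplus_{i}\Hom(-,\y\Sigma^{i}Z)$ on $\modT$ is exact by (\ref{ch:freyd}). It has finite dimensional values, since $F(\y A)=\Hom^{*}(A,Z)$. Its kernel $\mc{S}$ is a $\Sigma$-invariant Serre subcategory with $\y^{-1}\mc{S}={}^{\perp}Z$. A functor $f$ has length at most $\dim F(f)$ in $\modT/\mc{S}$, so Lemma \ref{lem:length} applies.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $\Tc=\thick(G)$ be Ext-finite, and suppose that at most one proper thick subcategory has zero right orthogonal. Then all thick subcategories of $\Tc$ are radical.
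\end{prop}
\begin{proof}
By Lemmas \ref{lem:identity} and \ref{lem:perp}, it suffices to treat a proper thick subcategory $\msf{N}$ with $\msf{N}^{\perp}=0$. By Lemma \ref{lem:zorn} it lies in a shift-prime $\msf{P}$. Then $\msf{P}$ is proper and $\msf{P}^{\perp}\subseteq\msf{N}^{\perp}=0$, so $\msf{N}=\msf{P}$.
\end{proof}

\section{Tame hereditary algebras}

We now verify the hypothesis of Proposition \ref{prop:criterion}. In the next two lemmas, $Q$ is a Dynkin or Euclidean quiver without oriented cycles, $\T=\D(kQ)$, and $\sL\subseteq\Tc$ is a thick subcategory with $\sL^{\perp}=0$.

\begin{lem}\label{lem:nonregular}
If $Q$ is Dynkin, or if $Q$ is Euclidean and some $\sL$-simple module $P$ is not regular, then $\sL=\Tc$.
\end{lem}
\begin{proof}
A brick $B$ satisfies $\langle B,B\rangle=1-\dim\Ext^{1}(B,B)$. By (\ref{ch:euler}) it is therefore exceptional, unless $Q$ is Euclidean and the dimension vector of $B$ is a non-zero multiple of $\delta$. In the Euclidean case we have $\langle P,\delta\rangle\neq0$, so $P$ and all bricks in $P^{\perp}$ are exceptional.

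Choose a longest sequence $E_{1},\dots,E_{r}$ of exceptional modules in $\sL$ with $\Hom^{*}(E_{i},E_{j})=0$ for $i<j$, subject to $E_{1}=P$ in the Euclidean case. There is a longest one because the matrix $(\langle E_{i},E_{j}\rangle)$ is unitriangular, which makes the dimension vectors linearly independent. Put $\msf{E}=\thick(E_{1},\dots,E_{r})$. Then $\sL\cap\msf{E}^{\perp}=0$. Indeed, this thick subcategory would otherwise contain a brick by (\ref{ch:simples}), and that brick would be exceptional and would extend the sequence.

We finish with the usual mutation argument \cite{Bondal}. Given $X=X_{0}\in\Tc$, let $X_{j}$ be the cone of the evaluation map
\[
\bigoplus_{n\in\Z}\Hom(\Sigma^{n}E_{j},X_{j-1})\otimes_{k}\Sigma^{n}E_{j}\longrightarrow X_{j-1}.
\]
The functor $\Hom^{*}(E_{j},-)$ inverts this map, and $\Hom^{*}(E_{i},-)$ kills its source for $i<j$. By induction $X_{r}\in\msf{E}^{\perp}$, and the cone of $X\to X_{r}$ lies in $\msf{E}$. If $X\in\sL$, then $X_{r}\in\sL\cap\msf{E}^{\perp}=0$, which shows that $\sL=\msf{E}$. Hence $\msf{E}^{\perp}=0$, so $X_{r}=0$ for every $X$, and $\Tc=\msf{E}=\sL$.
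\end{proof}

\begin{lem}\label{lem:regular}
If $Q$ is Euclidean and all $\sL$-simple modules are regular, then $\sL$ is the thick subcategory generated by the regular modules.
\end{lem}
\begin{proof}
By (\ref{ch:simples}) and the Auslander--Reiten formula, the assumption $\sL^{\perp}=0$ implies that no non-zero module $Z$ satisfies
\begin{equation}\label{eq:test}
\Hom(B,Z)=0=\Hom(\tau^{-1}Z,B)\quad\text{for all $\sL$-simple }B.
\end{equation}

Suppose that $S[m]$ is $\sL$-simple for some $m\geq2$, and put $Z=S[m-1]$. Then $Z$ is a proper submodule of $S[m]$, and $\tau^{-1}Z\simeq S[m]/S$ is a proper quotient. A non-zero map $B\to Z$ or $\tau^{-1}Z\to B$ would thus give a non-zero non-invertible map between the $\sL$-simple modules $B$ and $S[m]$. So $Z$ satisfies \eqref{eq:test}, which is impossible. Therefore every $\sL$-simple module is quasi-simple.

Now suppose that a quasi-simple module $S$ is not in $\sL$. Choose $n\geq1$ with $\tau^{n}S\simeq S$, and put $Z=S[n]$. By (\ref{ch:tubes}), the only quasi-simple submodule of $Z$ is $S$, and the only quasi-simple quotient of $\tau^{-1}Z$ is $\tau^{-n}S\simeq S$. So $Z$ satisfies \eqref{eq:test}, which is again impossible. Hence the $\sL$-simple modules are exactly the quasi-simple ones.
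\end{proof}

\begin{thm}\label{thm:tame}
If $\Lambda$ is a finite dimensional tame hereditary algebra over an algebraically closed field, then all thick subcategories of $\D(\Lambda)^{\mathrm{c}}$ are radical. Here $\Lambda$ may be disconnected and may have blocks of finite representation type.
\end{thm}
\begin{proof}
If $\Lambda$ is connected, it is Morita equivalent to $kQ$ with $Q$ as above. The category $\D(\Lambda)^{\mathrm{c}}=\thick(\Lambda)$ is Ext-finite, and Lemmas \ref{lem:nonregular} and \ref{lem:regular} show that Proposition \ref{prop:criterion} applies.

In general, $\Tc$ and $\modT$ are finite products indexed by the blocks of $\Lambda$, and their thick and Serre subcategories decompose accordingly. The preimage of a shift-prime under the projection to a block is thus a shift-prime. As a thick subcategory is the intersection of the preimages of its components, the connected case gives the result.
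\end{proof}

\section{Monogenic tensor-triangulated categories}

In this section $\T$ is a rigidly-compactly generated tensor-triangulated category with $\Tc=\thick(\1)$.

\begin{chunk}
Every thick subcategory $\sL$ is a $\otimes$-ideal, since $\{A:A\otimes\sL\subseteq\sL\}$ is thick and contains $\1$. The tensor product extends to a right exact one on $\modT$, for which $\y$ is monoidal and each $\y A\otimes-$ is exact, see \cite[\S2]{Bal20}. For $A\in\Tc$ we therefore have a $\Sigma$-invariant Serre subcategory
\[
\mc{S}(\sL:A)=\{f\in\modT:\y A\otimes f\in\mc{S}(\sL)\}.
\]
It contains $\y\sL$, and hence $\mc{S}(\sL)$. In other words, $\mc{S}(\sL)$ is stable under tensoring with representables, and so $\mc{S}(\sL:A)\subseteq\mc{S}(\sL:A\otimes B)$ for all $B\in\Tc$. If $A\notin\sL$, then $\y\1\notin\mc{S}(\sL:A)$ by Lemma \ref{lem:serre}.
\end{chunk}

\begin{lem}\label{lem:coev}
If a shift-homological prime $\mc{B}$ contains $\mc{S}(\sL:A)$, then $\y^{-1}\mc{B}$ contains $\sL$ but not $A$.
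\end{lem}
\begin{proof}
We have seen that $\y\sL\subseteq\mc{S}(\sL:A)$. Let $\eta\colon\1\to A^{\vee}\otimes A$ be the coevaluation, and consider the exact sequence
\[
0\to f\to\y\1\xrightarrow{\y\eta}\y(A^{\vee}\otimes A).
\]
The triangle identity makes $A\otimes\eta$ a split monomorphism, so $\y A\otimes f=0$ and $f\in\mc{B}$. If the $\otimes$-ideal $\y^{-1}\mc{B}$ contained $A$, it would contain $A^{\vee}\otimes A$. The sequence would then give $\y\1\in\mc{B}$, contradicting properness.
\end{proof}

\begin{thm}\label{thm:tensor}
All thick subcategories of $\Tc$ are radical.
\end{thm}
\begin{proof}
If $A\notin\sL$, then $\mc{S}(\sL:A)$ is proper. Lemmas \ref{lem:zorn} and \ref{lem:coev} give a shift-prime containing $\sL$ but not $A$.
\end{proof}

This completes the proof of the main theorem. For the comparison theorem, recall that a homological prime is a maximal proper Serre $\otimes$-ideal of $\modT$. For $\mc{B}\in\shspec$, the largest Serre $\otimes$-ideal inside $\mc{B}$ is $\mc{B}_{\otimes}=\{f:\y A\otimes f\in\mc{B}\text{ for all }A\in\Tc\}$.

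\begin{thm}\label{thm:balmer}
The Balmer spectrum $\msf{Spc}(\Tc)$ is a subspace of $\sspec$, and each homological prime equals $\mc{B}_{\otimes}$ for some $\mc{B}\in\shspec$.
\end{thm}
\begin{proof}
Let $\mathfrak{p}$ be a Balmer prime. Its complement is closed under $\otimes$, so the union $\bigcup_{A\notin\mathfrak{p}}\mc{S}(\mathfrak{p}:A)$ is directed. It is thus a $\Sigma$-invariant Serre subcategory omitting $\y\1$, and lies in some $\mc{B}\in\shspec$. Lemma \ref{lem:coev} gives $\y^{-1}\mc{B}=\mathfrak{p}$. The basic closed sets of the two spectra are defined by the same formula, which proves the first claim.

A homological prime $\mc{H}$ is $\Sigma$-invariant, as $\Sigma^{\pm1}f\simeq\y\Sigma^{\pm1}\1\otimes f$. So it lies in some $\mc{B}\in\shspec$. Then $\mc{H}\subseteq\mc{B}_{\otimes}\neq\modT$, and maximality gives $\mc{H}=\mc{B}_{\otimes}$.
\end{proof}

\section{The Ziegler spectrum and rank functions}\label{sec:ziegler}

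We end with the two remaining theorems from the introduction of \cite{BWZ}, for an arbitrary compactly generated $\T$. As in \cite[\S3]{BWZ}, the proofs are translations through known correspondences. The only new point here is Example \ref{ex:counter}.

\begin{chunk}
The Ziegler spectrum $\msf{Zg}(\T)$ consists of the indecomposable pure injective objects, which $\y$ identifies with the indecomposable injectives in the category $\msf{Mod}(\Tc)$ of all additive functors. By \cite{Herzog, Kr02}, the assignment
\[
\mc{S}\mapsto V(\mc{S})=\{X\in\msf{Zg}(\T):\Hom(\mc{S},\y X)=0\}
\]
is an order reversing bijection from Serre subcategories of $\modT$ to closed subsets, with inverse $V\mapsto\bigcap_{X\in V}\ker\Hom(-,\y X)$. It commutes with $\Sigma$.

The $\Sigma$-invariant closed subsets define a coarser topology. Let $\msf{KZg}^{\Sigma}_{\msf{Cl}}(\T)^{\msf{GZ}}$ be the set of closed points of its Kolmogorov quotient, with basic open sets $\{[X]:\Hom^{*}(A,X)=0\}$ for $A\in\Tc$.
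\end{chunk}

\begin{prop}\label{prop:ziegler}
Sending $\mc{B}$ to the class of any $X\in V(\mc{B})$ defines a homeomorphism $\shspec\to\msf{KZg}^{\Sigma}_{\msf{Cl}}(\T)^{\msf{GZ}}$.
\end{prop}
\begin{proof}
The closed points of the Kolmogorov quotient of a space are the minimal non-empty closed subsets of that space, so the map is a bijection. If $X\in V(\mc{B})$, then $V(\mc{B})$ is the closure of the $\Sigma$-orbit of $X$, and hence
\begin{equation}\label{eq:kernel}
\mc{B}=\{f:\Hom(f,\y\Sigma^{i}X)=0\text{ for all }i\in\Z\}.
\end{equation}
Taking $f=\y A$ matches the basic open sets.
\end{proof}

\begin{chunk}\label{ch:rank}
By \cite[Theorem 3.11]{CGMZ}, integral rank functions $\rho$ correspond to $\Sigma$-invariant additive functions $\widetilde{\rho}\colon\modT\to\Z_{\geq0}$, with $\widetilde{\rho}(\y A)=\rho(A)$. Such a function is \emph{irreducible} if it is non-zero and is not a sum of two non-zero ones. The irreducible ones form a space $\msf{IrrRk}(\Tc)$ with basic closed sets $\{\rho:\rho(A)\neq0\}$. We also use that an object $Y\simeq\Sigma Y$ is endofinite if and only if $\modT/\ker\Hom(-,\y Y)$ is a length category \cite[Theorems 4.3 and 5.5]{CGMZ}.

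In the definition of \cite[\S2.3]{BWZ}, a closed set $V\subseteq\msf{Zg}(\T)$ satisfies the \emph{isolation condition} when $\modT/\ker\Hom(-,\y X)$ has a simple object for each $X\in V$ which is open in its own closure.
\end{chunk}

\begin{prop}\label{prop:rank}
The map $\rho\mapsto\ker\widetilde{\rho}$ is a topological embedding $\msf{IrrRk}(\Tc)\to\shspec$, and the following are equivalent:
\begin{enumerate}
\item it is a homeomorphism;
\item $\bigoplus_{i\in\Z}\Sigma^{i}X$ is endofinite for all $[X]\in\msf{KZg}^{\Sigma}_{\msf{Cl}}(\T)^{\msf{GZ}}$;
\item $\modT/\mc{B}$ has a simple object for all $\mc{B}\in\shspec$.
\end{enumerate}
They imply the isolation condition for each minimal non-empty $\Sigma$-invariant closed subset of $\msf{Zg}(\T)$.
\end{prop}
\begin{proof}
For integral $\rho$, the function $\widetilde{\rho}$ bounds the length in $\modT/\ker\widetilde{\rho}$. It is therefore a count of composition factors, with a positive integer weight on each $\Sigma$-orbit of simple objects. It is irreducible exactly when there is one orbit, of weight one. Having one orbit means that $\ker\widetilde{\rho}$ is a shift-homological prime. So the map is injective, and its image consists of those $\mc{B}$ for which $\modT/\mc{B}$ is a length category. It is an embedding because $\widetilde{\rho}(\y A)=\rho(A)$.

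Thus (1) says that every $\modT/\mc{B}$ is a length category. This is (2) by \eqref{eq:kernel} and (\ref{ch:rank}). It is also (3), since the finite length objects form a $\Sigma$-invariant Serre subcategory of $\modT/\mc{B}$, which must be zero or everything. Finally, for $X\in V(\mc{B})$ the category $\modT/\ker\Hom(-,\y X)$ is a non-zero quotient of $\modT/\mc{B}$, so under (1) it has a simple object.
\end{proof}

In \cite{BWZ} it is also asserted that this isolation condition implies (1). With the definition recalled above this fails, because the condition can hold vacuously.

\begin{ex}\label{ex:counter}
Let $k$ be a field, let $R=\varinjlim M_{2}(k)^{\otimes n}$ along the maps $a\mapsto a\otimes1$, and let $\T=\D(R)$. For each $n$ the module $R$ is a sum of $2^{n}$ isomorphic projectives. Any integral rank function therefore vanishes on $R$, and so is zero. Thus $\msf{IrrRk}(\Tc)$ is empty, whereas $\shspec$ is non-empty by Lemma \ref{lem:zorn}.

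The ring $R$ is von Neumann regular, so every perfect complex is a sum of shifted projectives and $\msf{Mod}(\Tc)\simeq\prod_{\Z}\msf{Mod}(R)$. Hence $\msf{Zg}(\T)$ is a disjoint union of copies of the set of indecomposable injective $R$-modules. Since $R$ is simple, every non-zero finitely generated projective is a generator, so each copy is indiscrete.

Each copy has at least two points. Indeed, let $e_{1},e_{2}$ be the standard basis of $k^{2}$, and let $V_{j}=\varinjlim(k^{2})^{\otimes n}$ along $v\mapsto v\otimes e_{j}$. These are simple $R$-modules, as each $(k^{2})^{\otimes n}$ is simple over $M_{2}(k)^{\otimes n}$. For large $n$, the projection onto $e_{1}$ in the $n$th tensor factor fixes any given vector of $V_{1}$ and kills any given vector of $V_{2}$. So $V_{1}\not\simeq V_{2}$, and their injective envelopes differ. Consequently no point of $\msf{Zg}(\T)$ is open in its closure, and every closed subset satisfies the isolation condition.
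\end{ex}

\end{document}
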